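\documentclass[10pt]{iopart}
\usepackage[utf8]{inputenc}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}

\title[Sharp far tails with Weibull distributions]{Sharp far tails of the Weibull Lorentz gas and the limits of the big jump principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The big jump principle attributes a rare displacement to one large step and ignores the rest of the motion. Burioni and Vezzani used it to predict the far tails of a continuous time random walk and of a one-dimensional Lorentz gas, both with Weibull distributions of exponent $\alpha<1$. For both models and every $0<\alpha<1$, we prove asymptotic formulas, with vanishing relative error, for the probability of exceeding a distance proportional to the time $T$. The predictions turn out to be asymptotically exact if and only if $\alpha<1/2$. At $\alpha=1/2$ the Lorentz gas is described by an explicit crossover function. For $\alpha>1/2$ the walker crosses the long gap once and escapes, and the singularities due to reflections disappear. The probability then exceeds the prediction by a factor whose logarithm grows as $T^{2\alpha-1}$. We compute this factor, prefactor included, from a transfer operator.
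\end{abstract}

\maketitle

\section{Introduction}

A very large value of a sum of heavy-tailed random variables usually comes from one summand. This is the \emph{big jump principle}. It is a theorem for independent and identically distributed (IID) sub-exponential variables \cite{Foss}, and it has become a working tool in transport problems, where the variables are coupled through time or through a frozen medium \cite{VBB19}.

Burioni and Vezzani \cite{BV} applied the principle to stretched exponentials. They considered a constant velocity continuous time random walk (VCTRW) with Weibull step durations and a Lorentz gas with Weibull gaps between the scatterers. Neglecting all motion outside one long step or gap, they obtained heuristic formulas for the far tails. These were proposed for all Weibull exponents $\alpha<1$ and compared with simulations at $\alpha=0.15$ and $0.25$.

For IID sums the limits of this approximation have been known since the work of Nagaev \cite{Nagaev,DDS}. At deviations proportional to the number of summands, the small summands can be neglected only when $\alpha<1/2$. For larger $\alpha$ they contribute through a Cram\'er series. Corrections of this kind have recently been studied for IID sums \cite{Smith} and for decoupled continuous time random walks \cite{BH}.

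The Lorentz gas is harder, because the walker meets the same gaps many times. Its central limit theorem was proved in \cite{Bianchi}. The closest result to ours is due to Zamparo \cite{Zamparo}, who proved the big jump formula for regularly varying gaps with finite mean. Such tails are insensitive to a change $o(R)$ in the distance $R$, whereas a Weibull tail reacts to a change of order $R^{1-\alpha}$. We know of no rigorous far-tail asymptotics for the Lorentz gas with stretched exponential gaps.

Here we obtain these asymptotics for all $0<\alpha<1$. The main result is Theorem \ref{thLG}. It proves the formula of \cite{BV} for $\alpha<1/2$, evaluates its undetermined constant, shows that it fails for $\alpha\ge1/2$, and gives the formulas that replace it. Theorem \ref{thW} does the same for the VCTRW, where a change of clock brings the problem close to Nagaev's. Transfer matrices were used for the stochastic Lorentz gas in \cite{vBS}. Transfer operators and weak disorder expansions are standard tools for random matrix products \cite{Texier,CLTT}. We need them uniformly in a limit where the spectral gap closes.

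Section \ref{models} defines the models and recalls the predictions. Section \ref{BJ} describes how a big jump combines with the remaining motion. Sections \ref{W} and \ref{LG} treat the VCTRW and the Lorentz gas. Section \ref{eff} discusses the role of $\alpha$, and our conclusions follow.

\section{Two walks with Weibull distributions and their far tails}
\label{models}

We choose units in which the speed and the Weibull scale equal one, so that
\begin{equation}
\lambda(x)=\alpha x^{\alpha-1}e^{-x^\alpha},\qquad \bar F(x)=\int_x^\infty\lambda=e^{-x^\alpha},\qquad 0<\alpha<1 .
\end{equation}
The first two moments are $\mu=\Gamma(1+1/\alpha)$ and $\mu_2=\Gamma(1+2/\alpha)$.

In the VCTRW the walker starts at the origin and makes steps of IID durations with density $\lambda$. Each step has velocity $+1$ or $-1$ with equal probability.

In the Lorentz gas there are scatterers at $R_0=0$ and $R_k=L_1+\dots+L_k$, where the gaps $L_k$ are IID with density $\lambda$. The walker starts at the origin and moves at unit speed. It leaves each scatterer to the right or to the left with equal probability, except that it always leaves the origin to the right.

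Let $r(T)$ be the position at time $T$. We study the tail of its distribution, averaged over all the randomness,
\begin{equation}
Q(R,T)=\Prob(|r(T)|>R).
\end{equation}
Throughout, $T\to\infty$ with $R/T$ in a fixed compact subset of $(0,1)$, and all estimates are uniform. The symbol $\sim$ means that the ratio tends to one, and $c,C$ are positive constants that may change from line to line. We put
\begin{equation}
u=\frac{T-R}{2},\qquad \kappa=\alpha R^{\alpha-1}.
\end{equation}

For the VCTRW, the density predicted in \cite{BV} integrates to
\begin{equation}
Q_{\rm BJ}=\frac{T-R}{\mu}\,\bar F(R).
\label{bjW}
\end{equation}
For the Lorentz gas, \cite{BV} lets the walker enter a long gap $L$ at time $T_w$, with rate $(\tau_0T_w)^{-1/2}$, and then bounce between its ends. The walker is then beyond $R$ during time windows of length $2(L-R)$ centred at $T_w+(2j+1)L$, $j\ge0$. Since $\langle(L-R)_+\rangle\sim\bar F(R)/\kappa$, away from $R/T=1/3,1/5,\dots$ this gives
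\begin{equation}
Q_{\rm BJ}\sim\frac{2\bar F(R)}{\kappa}\sum_{j\ge0:\ (2j+1)R<T}\big[\tau_0\,(T-(2j+1)R)\big]^{-1/2}.
\label{bjL}
\end{equation}
The constant $\tau_0$ is not evaluated in \cite{BV}.

\section{The big jump principle with a moving background}
\label{BJ}

We use the distance covered leftwards as a clock, as in the theory of sojourn times \cite{Takacs}. Let $Z(u)$ be the position at the first instant when this distance reaches $u$. That instant is $Z(u)+2u$. The event $r(T)>R$ says that the leftward distance at time $T$ is less than $(T-R)/2$. Therefore
\begin{equation}
r(T)>R\iff Z(u)>R .
\label{clock}
\end{equation}
Moreover, $Z(u)+u$ is nondecreasing in $u$.

A step or a gap is called \emph{long} if it exceeds $h=R/2$. Fix $c_0>0$ with $1+2c_0<2^{1-\alpha}$, and put
\[
\theta_0=R^{\alpha-1}=\kappa/\alpha,\qquad \theta_1=(1+c_0)\theta_0 .
\]
For $x\le h$ and $0\le\theta\le(1+2c_0)\theta_0$ we have $\theta x\le(1-c)x^\alpha$. Hence, for every $n$,
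\begin{equation}
\int_0^hx^ne^{\theta x}\lambda(x)\,dx\le C_n .
\label{mom}
\end{equation}
Truncation at $h$ changes the moments of $\lambda$ by less than any power of $1/T$.

Fix $\Delta=T^\beta$ with $\max(\alpha,1-\alpha)<\beta<1$. If $\alpha\le1/2$ we also require $\beta<1-\alpha/2$. A quantity is \emph{negligible} if it is $O(T^{-n}\bar F(R))$ for every $n$. The quantities
\begin{equation}
\bar F(h)^2,\qquad e^{-\theta_1R},\qquad \bar F(R+\Delta),\qquad \bar F(R)e^{-c_0\theta_0\Delta}
\label{negl}
\end{equation}
remain negligible after multiplication by $T^Ce^{CT\theta_0^2}$.

Suppose that the rest of the motion, the \emph{background}, supplies a displacement $y$. The probability that a given variable is long and covers the missing distance is $W(y)=\bar F(\max(h,R-y))$. The inequality $(R-y)^\alpha\ge(R-y)\theta_0$ for $0\le y\le R$ gives
\begin{equation}
W(y)\le\bar F(R)\,e^{-c_0\theta_0\Delta}\,e^{\theta_1y}\qquad(y>\Delta).
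\label{Wb}
\end{equation}

In each model the background will be described by a polynomial
\[
S(\theta)=s_2\theta^2+s_3\theta^3+\dots+s_{n_*}\theta^{n_*},\qquad s_2>0 .
\]
Here $n_*\ge3$ is any fixed integer larger than $\alpha/(1-\alpha)$, so that $T\kappa^{n_*+1}\to0$. By contraction, the equations
\begin{equation}
y_*=uS'(\theta_*),\qquad\theta_*=\alpha(R-y_*)^{\alpha-1}
\end{equation}
have a unique solution with $\theta_*\in[\kappa/2,2\kappa]$. It satisfies $\theta_*\sim\kappa$ and $y_*=O(T^\alpha)$. We define
\begin{equation}
\Phi=(R-y_*)^\alpha+\theta_*y_*-uS(\theta_*).
\label{Phi}
\end{equation}
A Taylor expansion gives
\begin{equation}
\Phi=R^\alpha-s_2u\kappa^2-\Big(s_3+2(1-\alpha)s_2^2\frac uR\Big)u\kappa^3+O(T^{4\alpha-3}).
\label{Phiexp}
\end{equation}

\begin{lemma}\label{l1}
Let $\nu$ be a positive measure, depending on $R$ and $T$, such that
\[
\int e^{\theta y}\nu(dy)\sim K\theta^ae^{uS(\theta)}
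\]
uniformly for $\theta\in[\kappa/2,\theta_1]$, with $a$ fixed and $K$ independent of $\theta$. Then
\[
\int_{|y|\le\Delta}\bar F(R-y)\,\nu(dy)\sim K\kappa^ae^{-\Phi}.
\]
\end{lemma}

\pf Let $\nu_*$ be the probability measure proportional to $e^{\theta_*y}\nu$. Since $y_*=uS'(\theta_*)$, we have $\int e^{t(y-y_*)}d\nu_*\le Ce^{CTt^2}$ for $|t|\le c\kappa$. By Chernoff's bound, the variable
\[
X=\min\big((y-y_*)^2/T,\ \kappa|y-y_*|\big)
\]
satisfies $\nu_*(X>x)\le Ce^{-cx}$. In particular $\nu_*(|y|>\Delta)\to0$. For $|y|\le\Delta$,
\[
\bar F(R-y)=\bar F(R-y_*)\exp\big[\theta_*(y-y_*)+O(T^{\alpha-2}(y-y_*)^2)\big].
\]
The error term is $o(1)X$ because $\Delta=o(T)$. Its exponential, integrated over $|y|\le\Delta$ against $\nu_*$, therefore tends to one. \epf

\section{The VCTRW and the corrected big jump formula}
\label{W}

For this model, $S$ is the truncated formal solution of
\begin{equation}
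\langle e^{\theta t}\rangle+\langle e^{-(\theta+S)t}\rangle=2,
\label{SW}
\end{equation}
where both averages are expanded in the moments of $\lambda$. Thus $s_2=\mu_2/\mu$ and $s_3=s_2^2$.

\begin{theorem}\label{thW}
For the VCTRW with $0<\alpha<1$,
\[
Q(R,T)\sim\frac{T-R}{\mu}\,e^{-\Phi}.
\]
\end{theorem}

\pf By symmetry and \eqref{clock}, $Q=2\,\Prob(Z(u)>R)$. Let $\Sigma_n$ be the total length of the first $n$ left steps, and let $N=\min\{n:\Sigma_n\ge u\}$. Each left step is preceded by a run of $k\ge0$ right steps, with probability $2^{-k-1}$. The runs are independent of each other and of the left steps, and $Z(u)+u$ is the total length of the first $N$ runs.

For $\theta\in[\kappa/2,\theta_1]$ put $\psi=\int_0^he^{\theta t}\lambda(t)dt$ and $m=1/(2-\psi)$. A run with no long step has generating function $\sum_k2^{-k-1}\psi^k=m$. A run with one long step, whose length is left out, has generating function $\sum_kk2^{-k-1}\psi^{k-1}=m^2$. So the configurations with exactly one long right step contribute $\int W\,d\nu$ to $\Prob(Z(u)>R)$, where
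\begin{equation}
\int e^{\theta y}\nu(dy)=e^{-\theta u}\langle Nm^{N+1}\rangle .
\label{nuW}
\end{equation}

Define $\phi>0$ by $m\langle e^{-\phi t}\rangle=1$. By \eqref{mom} and \eqref{SW}, $\phi=\theta+S(\theta)+O(\theta^{n_*+1})$. Give the left steps the density $me^{-\phi t}\lambda(t)$, and mark the corresponding averages by $\phi$. Then
\[
\langle Nm^N\rangle=e^{\phi u}\langle Ne^{\phi(\Sigma_N-u)}\rangle_\phi .
\]
Condition on $N$ and on $a=u-\Sigma_{N-1}$. By Jensen's inequality, the conditional mean of $e^{\phi(\Sigma_N-u)}$ is
\[
\big\langle e^{-\phi(t-a)}\,\big|\,t>a\big\rangle^{-1}\le e^{\phi\langle t-a|t>a\rangle}\le e^{C\phi(1+a)^{1-\alpha}} .
\]
This mean is at least one. It is bounded because $a\le u$, and it tends to one for $a\le\sqrt T$.

The event $a>\sqrt T$ requires one of the first $N$ left steps to exceed $\sqrt T$, so its probability is $O(Te^{-T^{\alpha/2}})$. Also $\langle N^2\rangle_\phi=O(T^2)$. Wald's identity and Lorden's bound $\langle\Sigma_N-u\rangle_\phi\le\langle t^2\rangle_\phi/\langle t\rangle_\phi$ \cite{Lorden} give $\langle N\rangle_\phi\sim u/\mu$. Hence \eqref{nuW} is $\sim(u/\mu)e^{uS(\theta)}$.

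By Lemma \ref{l1}, the range $|y|\le\Delta$ contributes $\sim(u/\mu)e^{-\Phi}$. Everything else is negligible by \eqref{negl}:
\begin{itemize}
\item the range $y>\Delta$, by \eqref{Wb} and \eqref{nuW} at $\theta_1$;
\item the range $y<-\Delta$, where $W\le\bar F(R+\Delta)$, since $\nu$ has mass at most $\langle N\rangle=O(T)$;
\item configurations with no long right step, which contribute at most $e^{-\theta_1(R+u)}\langle m(\theta_1)^N\rangle\le CTe^{-\theta_1R+CT\theta_0^2}$;
\item configurations with two or more, which have probability $O(T^2\bar F(h)^2)$. \hfill$\square$
\end{itemize}

\section{The Lorentz gas and the corrected big jump formula}
\label{LG}

We introduce the function
\begin{equation}
\Psi(\tau)=\sum_{n\ge0}\frac{(\beta_0+\dots+\beta_n)\,\tau^{(n-1)/2}}{\Gamma((n+1)/2)},\qquad
\beta_n=\frac1{n!}\int_0^\infty\frac{t^n\,dt}{\cosh t}.
\label{Psi}
\end{equation}
Since $\beta_0=\pi/2$, we have $\Psi(\tau)\sim\sqrt{\pi/(4\tau)}$ as $\tau\to0$. The polynomial $S$ of this model is constructed by a finite recursion in Lemma \ref{l4}. Its first coefficients are
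\begin{equation}
s_2=\mu,\qquad s_3=(\mu^2+\mu_2)/2 .
\label{SL}
\end{equation}

\begin{theorem}\label{thLG}
For the Lorentz gas the following hold.

(a) If $0<\alpha\le1/2$ and $R/T$ stays away from $1/3,1/5,\dots$, then
\[
Q(R,T)\sim e^{-R^\alpha}\sum_{j\ge0:\ jR<u}\Psi\big(\mu\kappa^2(u-jR)\big).
\]

(b) If $1/2<\alpha<1$, then, with no excluded values of $R/T$,
\[
Q(R,T)\sim4\mu\kappa^2(T-R)\,e^{-\Phi}.
\]
\end{theorem}

The proof occupies the rest of this section. The symbol $\E$ denotes the average over IID gaps conditioned on $L\le h$.

\subsection{Reflection amplitudes}

Fix the gaps and a number $s$ with $\re s\ge0$. Give a piece of trajectory the weight $e^{-sv}$, where $v$ is the distance that it covers leftwards. Let $\sigma_j$ be the mean weight from an arrival at $R_j$ to the first departure from $R_j$ to the right. Let $\rho_j$ be the mean weight up to the first departure to the left; in $\rho_0$ the origin is treated as an ordinary scatterer. Conditioning on the first scattering gives $\sigma_0=1$ and
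\begin{equation}
\sigma_j=\frac1{2-e^{-sL_j}\sigma_{j-1}},\qquad\rho_{j-1}=\frac1{2-e^{-sL_j}\rho_j}.
\label{rec}
\end{equation}
The two recursions are the same, read in opposite directions. We therefore study the first one for a general initial value.

Write $\sigma_j=1/(1+x_j)$ and $\delta_j=1-e^{-sL_j}$. Then $x_j=(x_{j-1}+\delta_j)/(1+x_{j-1})$. This map preserves $\HH=\{\re x\ge0\}\cup\{\infty\}$. The values of $x$ associated with the $\rho_j$ also lie in $\HH$, by \eqref{rec} and $|\rho_j|\le1$. Every amplitude produced by \eqref{rec} has modulus between $1/3$ and $1$. In matrix form,
\begin{equation}
\begin{pmatrix}Y_j\\X_j\end{pmatrix}=\begin{pmatrix}1&1\\ \delta_j&1\end{pmatrix}\begin{pmatrix}Y_{j-1}\\X_{j-1}\end{pmatrix},\qquad
x_k=\frac{X_k}{Y_k},\qquad\sigma_0\cdots\sigma_{k-1}=\frac1{Y_k},
\label{mat}
\end{equation}
with $(Y_0,X_0)=(1,x_0)$. For $\re p\ge0$, $p\neq0$, $g=\sqrt p$ and $\xi\in\HH$, define
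\[
w_t(\xi)=\frac g{g\cosh gt+\xi\sinh gt},\qquad\xi_t=g\,\frac{g\sinh gt+\xi\cosh gt}{g\cosh gt+\xi\sinh gt}.
\]

\begin{lemma}\label{l2}
(i) Let $T\to\infty$ and $\varepsilon\to0$, with $s=\varepsilon^2p/\mu$, $x_0=\varepsilon\xi$ and $t=k\varepsilon$. Then
\[
\sup_{\xi\in\HH}\big(|\sigma_0\cdots\sigma_{k-1}-w_t(\xi)|+|x_k/\varepsilon-\xi_t|\big)\to0
\]
in probability, uniformly for $t$ and $p$ in compact subsets of $(0,\infty)$ and $\{\re p\ge0,\ p\ne0\}$. Moreover $(1/\rho_0-1)/\varepsilon\to g$ in probability.

(ii) Let $\re s>0$ and $\omega=\min(1,|s|^{1/2})$. For each $n\ge1$, large $T$ and any fixed $x_0\in\HH$, the $L^n(\E)$ norms satisfy
\[
\|\sigma_i\cdots\sigma_{i+k}\|_n\le Ce^{-c\omega k},\qquad\|\partial_s\sigma_i\|_n\le C/\omega ,
\]
with constants independent of $s,i,k,x_0$. The same bounds hold for the $\rho_i$.
\end{lemma}

\pf (i) In the variables $(Y,X/\varepsilon)$ the matrices in \eqref{mat} are $1+\varepsilon\mathsf N_j$. The $\mathsf N_j$ are IID with bounded second moments, and
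\[
\E\mathsf N_j\to\mathsf N=\begin{pmatrix}0&1\\p&0\end{pmatrix}.
\]
The product of $k$ of these matrices, minus its mean, is a sum of $k$ orthogonal terms of $L^2$ norm $O(\varepsilon)$. So the product tends to $e^{t\mathsf N}$, which produces $w_t$ and $\xi_t$.

The expansion $g\coth gt=1/t+\sum_{n\ge1}2tp/(t^2p+\pi^2n^2)$ shows that $\re(g\coth gt)\ge1/t$. Hence
\begin{equation}
|g\cosh gt+\xi\sinh gt|\ge|\sinh gt|/t\qquad(\xi\in\HH).
\label{den}
\end{equation}
The denominators thus do not vanish on $\HH$, and the convergence is uniform in $\xi$. Finally,
\begin{equation}
\frac{\xi_t-g}{\xi_t+g}=e^{-2gt}\,\frac{\xi-g}{\xi+g},
\label{contr}
\end{equation}
so $\xi_t\to g$ uniformly as $t\to\infty$. Since $\rho_0$ is obtained from $\rho_k$ by $k$ steps of the recursion, the last claim follows.

(ii) The sequence $q_k=\sup_{x_0}\E|\sigma_1\cdots\sigma_k|$ is submultiplicative and at most one. For small $|s|$, apply (i) with $|p|=1$. Then $\re g\ge2^{-1/2}$, and \eqref{den} gives $q_k\le1/2$ for some $k\le C/\omega$.

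For $|s|$ bounded below, use $1/(1+a)\le1-a/3$ on $[0,2]$, with $a=1-\re(e^{-sL_1}\sigma_0)$. This gives
\[
q_1\le1-\tfrac13\big(1-|\E e^{-sL}|\big)\le1-c,
\]
because $\lambda$ is a density. The first bound follows for $n=1$, and then for all $n$ since $|\sigma_j|\le1$.

Differentiating \eqref{rec} and iterating gives $|\partial_s\sigma_i|\le\sum_{l\le i}L_l|\sigma_l\cdots\sigma_i|$. H\"older's inequality then gives the second bound. For $\rho_i$ the iteration is infinite, and its remainder tends to zero because $|\partial_s\rho_j|\le1/\re s$. \epf

\subsection{Reduction to one long gap}

Insert a long gap of length $\ell$ after $R_k$, and draw all other gaps according to $\E$. The \emph{reduced} position $y$ and the reduced leftward distance $v$ are measured without counting the long gap. For $j\ge0$ we define two measures, which do not depend on $\ell$.
\begin{itemize}
\item $a_j(dv,dy)$ is the sum over $k$ of the joint law of $v$ and $y=R_k$ at the moment when the walker enters the long gap from the right for the $(j+1)$th time.
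\item $b_j(v,dy)$ is the sum over $k$ of the probability that, at reduced leftward distance $v$, the walker is beyond the long gap, has crossed it leftwards $j$ times, and has reduced position in $dy$.
\end{itemize}
Their transforms with the kernel $e^{\theta y-sv}$ are
\begin{align}
\hat a_j&=\sum_{k\ge0}\E[e^{\theta R_k}\sigma_0\cdots\sigma_k\,\sigma_k^j]\ \E[\rho_0^{j+1}],\label{ahat}\\
\hat b_j&=\sum_{k\ge0}\E[e^{\theta R_k}\sigma_0\cdots\sigma_k\,\sigma_k^j]\ \sum_{m\ge1}\E[\rho_0^j\,\rho_0\cdots\rho_m\,e^{\theta R_{m-1}}\Lambda(L_m)].\label{bhat}
\end{align}
Here $\Lambda(L)=\int_0^Le^{\theta(L-z)-sz}dz$, and the second factors refer to the medium on the right, whose scatterers are renumbered from $0$.

To see this, note that the first entry into the long gap has weight $\sigma_0\cdots\sigma_k$, and each further round trip has weight $\rho_0\sigma_k$. Next consider paths in the right medium that end with a leftward departure from $R_m$ and never re-enter the long gap. Cut them at their last rightward departures from $R_0,\dots,R_{m-1}$. The piece attached to $R_i$, $i<m$, has total weight $\frac12\sum_n(e^{-sL_{i+1}}\rho_{i+1}/2)^n=\rho_i$, and the final piece has weight $\rho_m$. The factor $\Lambda$ accounts for the unfinished leftward flight.

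Let $A$ and $B$ be the two sums in \eqref{bhat} for $j=0$. Then $\hat a_0=A\,\E\rho_0$ and $\hat b_0=AB$. For real $s$ we have $\hat a_j\le A$ and $\hat b_j\le AB$.

Let $0\le\theta\le\theta_1$. By \eqref{mom}, $\|e^{\theta R_k}\|_n\le e^{C\theta k}$ for $n=(1+2c_0)/(1+c_0)>1$. Apply H\"older's inequality and Lemma \ref{l2}(ii) term by term. We find a large constant $M$ such that, for $\re s>0$, $|s|\ge M\theta^2$ and bounded $j$,
\begin{equation}
|A|,|B|,|\hat a_j|\le\frac C\omega,\qquad|\hat b_j|\le\frac C{\omega^2},\qquad|\partial_s\hat a_j|\le\frac C{\omega^3},\qquad|\partial_s\hat b_j|\le\frac C{\omega^4}.
\label{bounds}
\end{equation}
The same proof applies when $e^{\theta y}$ is replaced by any function $f$ with $|f(y)|\le e^{\theta y}$. Taking $s=s_1:=2M(\theta_1^2+1/T)$ gives
\begin{equation}
\int_{v\le T}e^{\theta_1y}\big[a_j(dv,dy)+b_j(v,dy)dv\big]\le CTe^{CT\theta_0^2}.
\label{mass}
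\end{equation}

We claim that, up to a negligible term,
\begin{equation}
\Prob(Z(u)>R)=(1+o(1))\sum_{0\le j\le u/h}(Q_j^{\rm in}+Q_j^{\rm out}),
\label{red}
\end{equation}
where, with $z=u-j\ell-v$,
\begin{align*}
Q_j^{\rm in}&=\int_h^\infty\lambda(\ell)d\ell\int a_j(dv,dy)\,\mathbf 1\{0<z\le\ell,\ y+\ell-z>R\},\\
Q_j^{\rm out}&=\int_h^\infty\lambda(\ell)d\ell\int b_j(u-j\ell,dy)\,\mathbf 1\{y+\ell>R\}.
\end{align*}

Let $U_k$ be the leftward distance covered before the first entry into the $(k+1)$th gap. Lemma \ref{l2}(ii) at $s=1$ gives $\Prob(U_k<u)\le Ce^{u-ck}$. This also holds for unconditioned gaps or with a long gap inserted, because lengthening gaps increases $U_k$. Up to an error $O(e^{-T})$, therefore, only the first $J=\lceil CT\rceil$ gaps matter. The probability that two of them are long is at most $J^2\bar F(h)^2$, which is negligible.

Suppose that $Z(u)>R$ and that no long gap contains the final position or lies to its left. Then for some $k$ the first $k+1$ gaps are short, $U_k<u$ and $R_{k+1}>R$. This has probability at most $Ce^{-\theta_1R+s_1u}A(\theta_1,s_1)$, which is negligible.

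In the remaining case the walker is inside or beyond the only long gap. This gives \eqref{red}, since $(1-\bar F(h))^J\to1$.

Next we smooth in $u$. Let $\chi$ be a smooth probability density supported in $[0,1]$, and let a tilde denote convolution with $\chi$. Put $G(R,u)=\Prob(Z(u)>R)$. Monotonicity of $Z(u)+u$ gives
\[
\tilde G(R+1,u)\le G(R,u)\le\tilde G(R-1,u+1).
\]
These shifts change the expressions in Theorem \ref{thLG} by a factor $1+o(1)$. So it suffices to estimate $\tilde Q_j^{\rm in}$ and $\tilde Q_j^{\rm out}$. The Laplace transform $\hat\chi$ and its derivative decay faster than any power along vertical lines.

Both indicators in \eqref{red} force $\ell>R-y$, and for such $\ell>h$ we have $\lambda(\ell)\le W(y)$. Integrating over $\ell$, or changing variable to $v=u-j\ell$ in $Q_j^{\rm out}$ when $j\ge1$, we obtain
\begin{equation}
\tilde Q_j^{\rm in}+\tilde Q_j^{\rm out}\le C\int_{v\le u-jh}W(y)\big[a_j(dv,dy)+b_j(v,dy)dv\big].
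\label{crude}
\end{equation}
By \eqref{Wb} and \eqref{mass}, the range $y>\Delta$ is negligible. So is the range $\ell>R+\Delta$, where $W$ can be replaced by $\bar F(R+\Delta)$. We may therefore restrict to
\begin{equation}
0\le y\le\Delta,\qquad|\ell-R|\le\Delta .
\label{loc}
\end{equation}

\subsection{The case $\alpha\le1/2$}

Here $s_1$ is of order $1/T$. Write $\tilde a_j(v)[f]=\int f(y)\tilde a_j(v,dy)$, and similarly for $b_j$. Laplace inversion and an integration by parts give
\begin{equation}
\tilde a_j(v)[f]=-\frac1{2\pi i\,v}\int_{\re s=s_1}e^{sv}\,\partial_s\big(\hat\chi\,\hat a_j[f]\big)\,ds ,
\label{inv}
\end{equation}
with the same formula for $b_j$. Let $|f|\le e^{\theta y}$ with $0\le\theta\le\theta_1$, and let $v\in[cT,T]$.

By \eqref{bounds}, the part $|s|>1$ contributes $O(1/T)$. In the rest use the variable $q=Ts$. The integrands for $T^{1/2}\tilde a_j$ and $\tilde b_j$ are $O(|q|^{-3/2})$ and $O(|q|^{-2})$, and hence integrable. It follows that, uniformly in $f$, both $T^{1/2}\tilde a_j(v)[f]$ and $\tilde b_j(v)[f]$ are bounded, and both change by $o(1)$ when $v$ changes by $o(T)$. We refer to this as \emph{slow variation}.

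Now take $f=e^{\kappa y}$ and $q$ in a compact set, and apply Lemma \ref{l2}(i) with $\varepsilon=T^{-1/2}$. The factors $\sigma_k^j$ and $\rho_0^j$ tend to one. The product $\sigma_0\cdots\sigma_k$ is approximated by $w_t(0)=1/\cosh(k\sqrt{\mu s})$. The product $\rho_0\cdots\rho_m$ is approximated by $w_t(g)=e^{-m\sqrt{\mu s}}$. Also $e^{\kappa R_k}-e^{\kappa\mu k}\to0$ and $\Lambda(L)-L\to0$ in $L^1$. The estimates behind \eqref{bounds} dominate the sums. Hence
\[
\hat a_j=A_\infty+o(T^{1/2}),\qquad\hat b_j=A_\infty B_\infty+o(T),
\]
where
\[
A_\infty=\int_0^\infty\frac{e^{\kappa\mu k}\,dk}{\cosh(k\sqrt{\mu s})}=\sum_{n\ge0}\frac{\beta_n(\mu\kappa)^n}{(\mu s)^{(n+1)/2}},\qquad B_\infty=\frac\mu{\sqrt{\mu s}-\mu\kappa}.
\]
The derivatives converge too, by Cauchy's formula. Furthermore,
\[
\frac{A_\infty}\kappa+A_\infty B_\infty=\frac1\kappa\sum_{n\ge0}\frac{(\beta_0+\dots+\beta_n)(\mu\kappa)^n}{(\mu s)^{(n+1)/2}}
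\]
is the Laplace transform of $v\mapsto\Psi(\mu\kappa^2v)$. Dominated convergence in \eqref{inv} yields
\begin{equation}
\kappa^{-1}\tilde a_j(v)[e^{\kappa y}]+\tilde b_j(v)[e^{\kappa y}]=\Psi(\mu\kappa^2v)+o(\kappa^{-1}T^{-1/2}).
\label{lim}
\end{equation}

It remains to integrate over $\ell=R+l$. In the range \eqref{loc} we have $\lambda(\ell)\sim\kappa\bar F(R)e^{-\kappa l}$, because $T^{\alpha-2}\Delta^2\to0$. By assumption, $u_j=u-jR$ satisfies $|u_j|\ge cT$. Terms with $u_j<0$ vanish in this range. For the others, up to negligible terms,
\begin{align*}
\tilde Q_j^{\rm in}&\sim\kappa\bar F(R)\int_{-\Delta}^\Delta e^{-\kappa l}dl\int_0^{2\Delta}dz\ \tilde a_j(u_j-jl-z)\big[\mathbf 1\{z-l<y\le\Delta\}\big],\\
\tilde Q_j^{\rm out}&\sim\kappa\bar F(R)\int_{-\Delta}^\Delta e^{-\kappa l}dl\ \tilde b_j(u_j-jl)\big[\mathbf 1\{-l<y\le\Delta\}\big].
\end{align*}
We replace the time arguments by $u_j$, using slow variation with $\theta=0$ and with $\theta=\theta_0$. The errors in the two integrands are
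\[
o(T^{-1/2})\min(1,e^{-\theta_0(z-l)})\qquad\text{and}\qquad o(1)\min(1,e^{\theta_0l}).
\]
Since $\theta_0=\kappa/\alpha>\kappa$, their total effect is $\bar F(R)\,o(\kappa^{-1}T^{-1/2})$. The cutoffs at $\Delta$ can then be removed at negligible cost, by the same exponential bounds. Finally,
\[
\kappa\int e^{-\kappa l}(y+l)_+\,dl=\frac{e^{\kappa y}}\kappa,\qquad\kappa\int_{-y}^\infty e^{-\kappa l}dl=e^{\kappa y}.
\]
Thus $(\tilde Q_j^{\rm in}+\tilde Q_j^{\rm out})/\bar F(R)$ equals the right side of \eqref{lim} at $v=u_j$. As $\Psi(\mu\kappa^2u_j)\ge c\kappa^{-1}T^{-1/2}$, part (a) is proved.

\subsection{The transfer operator for $\alpha>1/2$}

Let $\theta\in[\kappa/2,\theta_1]$, and put $\varepsilon=\mu\theta$ and $s=\mu\theta^2p$. All statements below are uniform in $\theta$.

\begin{lemma}\label{l3}
For large $T$, the functions $A$ and $B$ extend meromorphically to $\re p\ge1/2$. Their only pole is a simple one, at a real point $p_\theta\to1$. In a fixed neighbourhood of $p=1$, the functions $(p-p_\theta)\varepsilon A$ and $(p-p_\theta)\varepsilon B$ are bounded, and their values at $p_\theta$ tend to $4$ and $2\mu$. Outside that neighbourhood, $|A|,|B|\le C/\varepsilon$.
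\end{lemma}

\pf Consider the functions of $\xi=x/\varepsilon$ that are continuous on $\HH$ and analytic inside it, with the supremum norm. On this space define
\[
(\mathcal Kf)(x)=\sigma(x)\,\E[e^{\theta L}f(x')],\qquad\sigma(x)=\frac1{1+x},\qquad x'=\frac{x+1-e^{-sL}}{1+x}.
\]
The operator $\mathcal K$ is analytic in $p$ for $\re p>0$, and $\|\mathcal K\|\le e^{C\varepsilon}$. Its powers are
\[
(\mathcal K^kf)(x_0)=\E[e^{\theta R_k}\sigma_0\cdots\sigma_{k-1}f(x_k)].
\]
Put $\mathcal A=\sum_{k\ge0}\mathcal K^k\sigma$. Then
\begin{equation}
A=\mathcal A(0),\qquad B=\E[\Lambda(L)\,\sigma(x)\,\mathcal A(x')].
\label{AB}
\end{equation}
In the second formula $\sigma(x)$ has the law of $\rho_0$ and is independent of $L$. It follows by reading the gaps in \eqref{bhat} from right to left.

Define the semigroup $(\mathcal G_tf)(\xi)=e^tw_t(\xi)f(\xi_t)$. The flow $\xi_t$ solves $\dot\xi=p-\xi^2$. For $\re p>0$ this field points inwards along the imaginary axis, and $\infty$ is sent to $g\coth gt$. So $\xi\mapsto\xi_1$ maps $\HH$ into a compact subset of its interior, near which the unit ball of our space is equicontinuous.

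Let $n=\lfloor1/\varepsilon\rfloor$. For $k\le n$, $e^{\theta R_k}-e^{k\varepsilon}\to0$ in $L^1$, by the law of large numbers and \eqref{mom}. Lemma \ref{l2}(i) therefore gives
\begin{equation}
\mathcal K^n\to\mathcal G_1,\qquad\varepsilon\sum_{k<n}\mathcal K^k\sigma\to\int_0^1\mathcal G_t1\,dt ,
\label{norm}
\end{equation}
in norm and locally uniformly in $\re p>0$.

The rank one projection $(\Pi f)(\xi)=2gf(g)/(\xi+g)$ satisfies $\mathcal G_t\Pi=\Pi\mathcal G_t=e^{t(1-g)}\Pi$. From \eqref{contr} and the formula for $w_t$,
\[
\mathcal G_t=e^{t(1-g)}\big[\Pi+O(e^{-2t\,\re g})\big]\qquad(t\to\infty).
\]
So $\mathcal G_1$ has the simple eigenvalue $e^{1-g}$, and the rest of its spectrum has modulus at most $e^{1-3\re g}$. This is less than one for $\re p\ge1/2$. Since $|{\rm Im}\,g|<\re g$, the equation $e^{1-g}=1$ holds there only at $p=1$.

An isolated simple eigenvalue and its projection depend analytically on a parameter and continuously on the operator \cite{Kato}. By \eqref{norm} and Hurwitz's theorem, the function
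\[
\varepsilon\mathcal A=(1-\mathcal K^n)^{-1}\,\varepsilon\sum_{k<n}\mathcal K^k\sigma
\]
has only a simple pole $p_\theta\to1$ in any fixed compact part of $\re p\ge1/2$ that contains $1$ in its interior. The pole is real by conjugation symmetry. The function $(p-p_\theta)\varepsilon\mathcal A$ converges uniformly on that set.

The polar part of the limit of $\varepsilon\mathcal A$ is $\Pi1/(g-1)$, whose residue at $p=1$ is $4/(1+\xi)$. For $A$ we evaluate it at $\xi=0$. For $B$ we use \eqref{AB}, where $x'/\varepsilon\to1$ and $\sigma(x)\to1$ in probability and $\Lambda(L)-L\to0$ in $L^1$. This gives the values $4$ and $2\mu$. Large $|p|$ is covered by \eqref{bounds}. \epf

The Laplace transform of a positive measure is singular at its abscissa of convergence \cite{Widder}. Hence $s_\theta=\mu\theta^2p_\theta$ is the abscissa of convergence of both $A$ and $B$. We now locate it to all orders.

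\begin{lemma}\label{l4}
There are coefficients $s_2,s_3,\dots$, determined by the moments of $\lambda$ and starting with \eqref{SL}, such that $s_\theta=S(\theta)+O(\theta^{n_*+1})$.
\end{lemma}

\pf Let $s>0$ and $\delta=1-e^{-sL}$. Put
\[
\gamma=(\E\delta)^{1/2},\qquad\eta=\frac{\delta-\gamma^2}{2\gamma},\qquad P_\pm=Y\pm\frac X\gamma,\qquad\zeta=\frac{P_-}{P_+}\in[-1,1].
\]
One step of \eqref{mat} multiplies $P_+$ by $D$ and sends $\zeta$ to $\zeta'$, where
\[
D=1+\gamma+\eta(1+\zeta)\ge1,\qquad\zeta'=\frac{(1-\gamma)\zeta-\eta(1+\zeta)}D .
\]
Define the positive operator $(\mathcal TF)(\zeta)=\E[e^{\theta L}F(\zeta')/D]$. We have $\sigma_0\cdots\sigma_k=1/(Y_k+X_k)$ and $\gamma P_+\le Y+X\le P_+$. So, for any positive continuous $F$, the sum $A$ converges exactly when $\sum_k(\mathcal T^kF)(1)$ does.

Choose $s$ so that $\gamma=\mu\theta+\gamma_2\theta^2+\dots+\gamma_n\theta^n$, with $n\ge2$. Then $s$ has an expansion in powers of $\gamma^2$ starting with $\gamma^2/\mu$. The variable $\eta$ has an expansion starting with $\gamma(L-\mu)/(2\mu)$, whose coefficients and remainder bounds are polynomials in $L$. Using $D\ge1$, $|\zeta'|\le1$ and \eqref{mom}, we get for any polynomial $F$
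\[
\mathcal TF=F+\theta\,\mathcal T_1F+\dots+\theta^n\mathcal T_nF+O(\theta^{n+1})
\]
uniformly on $[-1,1]$. Each $\mathcal T_i$ maps polynomials to polynomials and is determined by the moments of $\lambda$ and by $\gamma_2,\dots,\gamma_i$. Since $\E\eta=0$, we have $\mathcal T_1=-2\mu\zeta\partial_\zeta$, and $\gamma_i$ enters $\mathcal T_i$ only through the term $-\gamma_i(1+2\zeta\partial_\zeta)$.

We seek $F=1+\theta F_1+\dots+\theta^{n-1}F_{n-1}$ with $\mathcal TF=F+O(\theta^{n+1})$. At order $\theta^i$, $i\ge2$, this reads
\begin{equation}
2\mu\zeta F_{i-1}'(\zeta)+\gamma_i=H_i(\zeta),
\label{recS}
\end{equation}
where $H_i$ is a polynomial known from the lower orders. We solve it with $\gamma_i=H_i(0)$ and a polynomial $F_{i-1}$ vanishing at $0$.

Now replace $\gamma_n$ by $\gamma_n\pm1$, keeping $F$. Then $\mathcal TF=F\mp\theta^n+O(\theta^{n+1})$. With the upper sign $\mathcal TF\le(1-\theta^n/2)F$, so $A$ converges. With the lower sign $\mathcal TF\ge F$, so $A$ diverges. As $\gamma$ increases with $s$, its value at $s_\theta$ lies between these two choices. Since $n$ is arbitrary, $s_\theta$ has a full expansion. It is the formal solution $S$ of
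\[
1-\langle e^{-SL}\rangle=(\mu\theta+\gamma_2\theta^2+\cdots)^2 .
\]

To find $\gamma_2$, expand $\E[e^{\theta L}/(1+\gamma+\eta)]$. Its $\theta^2$ coefficient is $\mu_2/2-\gamma_2-(\mu_2-\mu^2)/4$, and it must vanish. Thus $\gamma_2=(\mu^2+\mu_2)/4$, $s_2=\mu$ and $s_3=2\gamma_2$. \epf

\subsection{The case $\alpha>1/2$}

We invert $\hat\chi AB$ and move the contour to $\re p=1/2$. By Lemma \ref{l3}, the new line contributes $O(\theta^{-2}e^{\mu\theta^2u/2})$. This is $o(e^{s_\theta u})$, because $\theta^2u\ge cT^{2\alpha-1}$. Near the double pole,
\[
AB=\frac{\theta^2H(p)}{(s-s_\theta)^2},
\]
with $H$ analytic and bounded and $H(p_\theta)\to8\mu$. The residue is $e^{s_\theta u}[8\mu\theta^2u(1+o(1))+O(1)]$. By Lemma \ref{l4},
\[
\int e^{\theta y}\,\tilde b_0(u,dy)\sim8\mu\theta^2u\,e^{uS(\theta)} .
\]
Since $\tilde Q_0^{\rm out}=\int W(y)\tilde b_0(u,dy)$, Lemma \ref{l1} gives
\begin{equation}
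\tilde Q_0^{\rm out}\sim8\mu\kappa^2u\,e^{-\Phi}.
\label{main}
\end{equation}
This is the expression in part (b). It remains to show that the other terms of \eqref{red} are smaller.

In $Q_0^{\rm in}$ with $y\le\Delta$, the integral over $\ell$ is at most
\[
\bar F(R-y+u-v)\le\bar F(R-y)e^{-\vartheta(u-v)},\qquad\vartheta=\alpha T^{\alpha-1}.
\]
After smoothing, the measure $\int_{v<u}e^{-\vartheta(u-v)}a_0(dv,dy)$ has transform $\hat\chi A\,\E\rho_0/(s+\vartheta)$. This has only a simple pole, and the same contour shift gives the generating function $\sim(4\theta/\vartheta)e^{uS(\theta)}$. By Lemma \ref{l1}, $\tilde Q_0^{\rm in}=O(e^{-\Phi})$. This is smaller than \eqref{main}, since $\kappa^2u\to\infty$.

For $j\ge1$ we use \eqref{crude}. On $0\le y\le\Delta$ we have $W(y)\le\bar F(R)e^{\theta y}$ with $\theta=\alpha(R-\Delta)^{\alpha-1}\sim\kappa$. Take $s=(1+\epsilon)\mu\theta^2$ with a small fixed $\epsilon>0$. Then $A$ and $B$ converge and are $O(1/\theta)$. Up to a negligible term,
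\[
\tilde Q_j^{\rm in}+\tilde Q_j^{\rm out}\le CT\,\bar F(R)\exp\big[(1+\epsilon+o(1))\mu\kappa^2(u-h)\big].
\]
On the other hand, $e^{-\Phi}=\bar F(R)\exp[(1+o(1))\mu\kappa^2u]$ by \eqref{Phiexp}. Since $h\ge cu$, these terms are $o(e^{-\Phi})$ when $\epsilon$ is small. This completes the proof of Theorem \ref{thLG}. \epf

\section{The effects of the Weibull exponent}
\label{eff}

The controlling parameter is $\kappa^2u$, which is of order $T^{2\alpha-1}$. It compares the diffusive length $\sqrt T$ with the length $1/\kappa$ over which the Weibull tail changes.

For $\alpha<1/2$ the parameter tends to zero. Theorem \ref{thW} then reduces to \eqref{bjW}, and Theorem \ref{thLG}(a) reduces to \eqref{bjL} with
\begin{equation}
\tau_0=\frac{8\mu}\pi .
\end{equation}
The two sub-exponential cases simulated in \cite{BV} lie in this range.

For $\alpha=1/2$ we have $\mu=2$ and $\mu_2=24$. For the VCTRW, $Q/Q_{\rm BJ}\sim\exp[3(T-R)/(2R)]$. For the Lorentz gas,
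\begin{equation}
Q(R,T)\sim e^{-\sqrt R}\sum_{j\ge0:\ (2j+1)R<T}\Psi\Big(\frac{T-(2j+1)R}{4R}\Big).
\end{equation}
The function $\sqrt\tau\,\Psi(\tau)$ is strictly increasing, so no choice of $\tau_0$ makes \eqref{bjL} correct.

For $\alpha>1/2$ both predictions underestimate the tail, with
\[
\ln(Q/Q_{\rm BJ})\sim s_2\alpha^2R^{2\alpha-2}(T-R)/2\to\infty .
\]
In the Lorentz gas the mechanism changes as well. The dominant term \eqref{main} describes a walker that crosses the long gap once and does not re-enter it. The background supplies a distance $y_*\sim\mu\kappa(T-R)$, much larger than $\sqrt T$. Reflections are suppressed, and the leading asymptotics has no singularity at $R=T/(2j+1)$. For $1/2<\alpha<2/3$ the result is simply
\begin{equation}
Q(R,T)\sim4\mu\alpha^2R^{2\alpha-2}(T-R)\exp\Big[-R^\alpha+\frac{\mu\alpha^2}2R^{2\alpha-2}(T-R)\Big].
\end{equation}
This matches part (a), because $\beta_n\to2$ implies $\Psi(\tau)\sim8\tau e^\tau$ as $\tau\to\infty$.

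The fluctuations of the short gaps first matter at $\alpha=2/3$, through the coefficient $s_3$ in \eqref{SL}. Equation \eqref{Phiexp} suffices for $\alpha<3/4$. For any larger $\alpha<1$, finitely many steps of \eqref{recS} give the remaining terms.

The theorems also determine the density at the resolution of its own decay length. When $R$ increases by $a/\kappa$, with $a>0$ fixed, both $R^\alpha$ and $\Phi$ increase by $a+o(1)$, while the prefactors change by a factor $1+o(1)$. By uniformity, in every case covered by the theorems,
\begin{equation}
\Prob\big(R<|r(T)|\le R+a/\kappa\big)\sim(1-e^{-a})\,Q(R,T).
\end{equation}

\section{Conclusions}

We have found the far tails of the Weibull Lorentz gas and of the VCTRW, with vanishing relative error, over the whole sub-exponential range. One long gap or step is responsible for the rare event for every $\alpha<1$. The further assumption of \cite{BV}, that the remaining motion can be ignored, holds exactly when $\alpha<1/2$. From that threshold on, the background must be tilted along with the jump. In the Lorentz gas this changes the exponent, the prefactor and the dominant trajectory.

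Our results concern the tail probability and the density averaged over any fixed fraction of $1/\kappa$. We have not proved pointwise asymptotics for the density. For the Lorentz gas with $\alpha\le1/2$, the narrow regions around $R=T/(2j+1)$ also remain to be described.

\end{document}
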